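\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{con}[thm]{Construction}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\R}{\mathbf R}
\newcommand{\n}{\mathcal N}
\newcommand{\m}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
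\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\pre}{\mathfrak{pr}}
\newcommand{\oo}{\omega^\omega}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\tle}{\trianglelefteq}

\title[Cicho\'n's maximum with independent sides]{Cicho\'n's maximum with evasion numbers and independently ordered sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the evasion numbers $\ee$, $\ee^*$, $\ee_{ubd}$ and their duals can be added to Cicho\'n's maximum with sixteen distinct values in total. The two sides can be ordered independently, and the values on the right may be singular. In particular, all four orders of Cicho\'n's maximum with $\non(\m)<\cov(\m)$ are consistent with ZFC, and so is $\max\{\bb,\ee\}<\ee^*$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\n$ and $\m$ be the null and meager ideals, and let $\E$ be the $\sigma$-ideal generated by the closed null sets. \emph{Cicho\'n's maximum} is the statement that the entries of Cicho\'n's diagram, apart from $\add(\m)$ and $\cof(\m)$, are pairwise distinct. Finite support iterations force $\non(\m)\le\cov(\m)$. This leaves four possible orders, according to how $\cov(\n)$ compares with $\bb$ and how $\non(\n)$ compares with $\dd$.

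In two of these orders the right side mirrors the left. They were obtained from large cardinals by Goldstern, Kellner and Shelah \cite{GKS} and by Kellner, Shelah and T\u{a}nasie \cite{KST}, and then without large cardinals by Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}. The other two are listed as open in \cite{CM,Mej}. A model in which all five values on the right are singular has been obtained using large cardinals; see the account in \cite{CMU}.

We also consider the evasion number of Blass \cite{Bla} and its variants.

\begin{dfn}
A \emph{predictor} is a pair $(D,\pi)$ with $D\in[\omega]^\omega$ and $\pi\colon\bigcup_{n\in D}\omega^n\to\omega$. It \emph{predicts} $f\in\oo$ if $f(n)=\pi(f\on n)$ for almost all $n\in D$.
\begin{itemize}
\item $\ee$ is the least size of a subset of $\oo$ that no single predictor predicts, and $\pre$ is the least number of predictors needed to predict all reals.
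\item $\ee^*$ and $\pre^*$ are defined likewise for \emph{bounding-prediction}, where one asks for $f(n)\le\pi(f\on n)$.
\item For $g\in(\omega\setminus2)^\omega$, restricting to $f\in\prod_ng(n)$ gives $\ee_g$ and $\pre_g$. Put $\ee_{ubd}=\min_g\ee_g$ and $\pre_{ubd}=\sup_g\pre_g$.
\end{itemize}
\end{dfn}

The main theorem of Yamazoe \cite{Yam1} adds $\ee$ and $\pre$ to the order of \cite{GKS}. His sequel \cite{Yam2} refines the left side to
\[
\add(\n)<\cov(\n)<\bb<\ee=\ee^*<\ee_{ubd}=\non(\E)<\non(\m),
\]
again with a mirrored right side. (See \cite{CRS} for the constant evasion numbers, which we do not treat.) Question 5.3 of \cite{Yam1} asks whether $\ee$ and $\ee^*$ can be separated as well, and notes that even the consistency of $\max\{\bb,\ee\}<\ee^*$ is unknown.

\subsection{Main results}
We index the cardinals as follows.
\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\\hline
\mathfrak x_i&\aleph_1&\add(\n)&\cov(\n)&\bb&\ee&\ee^*&\non(\E)&\non(\m)\\
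\mathfrak y_i&\cc&\cof(\n)&\non(\n)&\dd&\pre&\pre^*&\cov(\E)&\cov(\m)
\end{array}
\]
Let $\tle$ be the partial order on $\{0,\dots,7\}$ generated by
\[
0\tle1\tle2\tle7,\qquad 1\tle3\tle4\tle5\tle7,\qquad 4\tle6\tle7.
\]

\begin{thmA}
Let $\theta_0=\aleph_1$, let $\theta_1,\dots,\theta_7$ be regular, and let $\lambda_0,\dots,\lambda_7$ be cardinals with $\lambda_i^{<\theta_i}=\lambda_i$. Suppose that
\[
i\tle j\ \Longrightarrow\ \theta_i\le\theta_j\le\lambda_j\le\lambda_i .
\]
Then some ccc poset forces $\mathfrak x_i=\theta_i$ and $\mathfrak y_i=\lambda_i$ for all $i\le7$, and $\ee_g=\theta_6$ and $\pre_g=\lambda_6$ for all $g\in(\omega\setminus2)^\omega$.
\end{thmA}

Under GCH the arithmetical hypothesis just says $\cf(\lambda_i)\ge\theta_i$. The order $\tle$ has ten linear extensions, and one can be chosen for each side separately. This gives one hundred orders of sixteen distinct values. The separations of \cite{Yam1,Yam2} are special cases. For Cicho\'n's diagram alone, we get every order allowed by $\non(\m)\le\cov(\m)$.

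\begin{thmB}
Assume GCH. Assign uncountable cardinals to $\mathfrak x_i$ and $\mathfrak y_i$ for $i=1,2,3,7$ and to $\cc$, respecting Cicho\'n's diagram and $\non(\m)\le\cov(\m)$. Suppose the values on the left are regular, and each value on the right has cofinality at least the value of its dual (uncountable, for $\cc$). Then a ccc poset forces this assignment. In particular, both of the following are consistent with $\aleph_1<\add(\n)$ and $\cof(\n)<\cc$:
\begin{gather*}
\add(\n)<\cov(\n)<\bb<\non(\m)<\cov(\m)<\non(\n)<\dd<\cof(\n),\\
\add(\n)<\bb<\cov(\n)<\non(\m)<\cov(\m)<\dd<\non(\n)<\cof(\n).
\end{gather*}
\end{thmB}

For $\dd$, $\cof(\n)$ and $\cc$, the cofinality restriction is necessary in ZFC. We also answer Yamazoe's question.

\begin{thmC}
Each of $\bb<\ee<\ee^*<\ee_{ubd}$ and $\bb<\ee<\ee_{ubd}<\ee^*$ is consistent with Cicho\'n's maximum, together with either of the dual chains.
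\end{thmC}

Theorem A does not cover every conceivable order of the evasion numbers: it requires $\bb\le\ee$ and $\pre\le\dd$, and it gives $\ee_{ubd}=\non(\E)$.

Earlier constructions separate the left side first and then reflect it by ultrapowers or submodels. We use a single iteration indexed by sets of \emph{atoms}, with one kind of atom for each pair $(\mathfrak x_i,\mathfrak y_i)$. Permuting atoms produces copies of a condition, and Main Lemma \ref{main} forces many of these copies into the generic filter. The difficulty is that a limit of the copies must be visible to the relevant iterand. We arrange this by taking limits for a large array of copies at once, thinning the array, and applying an automorphism.

Ultrafilter limits are due to Goldstern, Mej\'ia and Shelah \cite{GMS}, and closed limits and their use for $\ee^*$ to Yamazoe \cite{Yam1}. Averaging finitely many conditions comes from \cite{She,KST,Mej}, and its use for $\non(\E)$ from \cite{CMU}. Automorphisms of iterations with restricted memory appear in \cite{She,GKMSs}.

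\subsection{Structure of the paper}
Section \ref{s:rs} introduces the relational systems and iterands, and Section \ref{s:lim} their limits. Section \ref{s:it} defines the iteration and proves the Main Lemma. The theorems are proved in Section \ref{s:sep}, and Section \ref{s:q} lists questions.

\section{Relational systems and forcing notions}\label{s:rs}

A relational system $\R=\langle X,Y,\sqsubset\rangle$ has \emph{challenges} $X$ and \emph{responses} $Y$; we say $y$ \emph{meets} $x$ if $x\sqsubset y$. The least size of a set of challenges met by no single response is $\bb(\R)$. The least number of responses meeting all challenges is $\dd(\R)$. We use the following systems.
\begin{itemize}
\item $\R_1$: $f\in\oo$ is met by a slalom $\varphi$ with $|\varphi(n)|\le n$ if $f(n)\in\varphi(n)$ for almost all $n$.
\item $\R_2$: a Borel null subset of $2^\omega$ is met by the reals outside it.
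\item $\R_3$, $\R_4$, $\R_5$: eventual domination, prediction and bounding-prediction.
\item $\R_6$: $f\in2^\omega$ is met by the $F_\sigma$ null sets containing it.
\item $\R_7$: $f\in\oo$ is met by the $F_\sigma$ meager sets containing it.
\end{itemize}
Then $\bb(\R_i)=\mathfrak x_i$ and $\dd(\R_i)=\mathfrak y_i$; for $i=1$ this is Bartoszy\'nski's theorem \cite{BJ}. The members of $2^\omega$ predicted by one predictor form an $F_\sigma$ null set, and $2^\omega\subseteq\prod_ng(n)$. Hence
\begin{equation}\label{eq:g}
\ee_g\le\non(\E)\quad\text{and}\quad\cov(\E)\le\pre_g .
\end{equation}

We now define posets $\q_0,\dots,\q_7$, each covered by countably many \emph{pieces}.

\begin{dfn}
$\q_0=\omega^{<\omega}$ is Cohen forcing, with singletons as pieces. $\q_1$ is the usual $\sigma$-linked localization forcing \cite{BJ}, regarded as a single piece. $\q_2$ is the measure algebra of $(2^J,\mu)$, for an infinite set $J$ fixed in Section \ref{s:it}; its pieces are $\{q:\mu(q)\ge\varepsilon\}$ for rational $\varepsilon>0$. $\q_3$ is Hechler forcing, and its pieces are given by fixing the stem.
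\end{dfn}

A \emph{prediction stem} is a pair $t=(d,\pi)$, where $d\in2^{<\omega}$, $D_t=d^{-1}(\{1\})$, and $\pi$ is a finite partial function from $\bigcup_{n\in D_t}\omega^n$ to $\omega$. Stems are ordered by inclusion in both coordinates. For $N\ge|d|$, let $t_N$ be $t$ with $d$ padded by zeros to length $N$.

For $t\subseteq t'=(d',\pi')$, let $L(t,t')$ be the set of $f\in\oo$ such that, for some $n\in D_{t'}\setminus D_t$, either $f\on n\notin\dom\pi'$ or $f(n)>\pi'(f\on n)$. Define $L^=(t,t')$ in the same way with $\ne$ in place of $>$. Note that $L(t,t'')\subseteq L(t,t')\cup L(t',t'')$, and likewise for $L^=$.

\begin{dfn}
$\q_4$ is the prediction forcing of \cite{Bre,BS}. Conditions are pairs $(t,F)$ with $F\subseteq\oo$ finite, and $(t',F')\le(t,F)$ if $t\subseteq t'$, $F\subseteq F'$ and $F\cap L^=(t,t')=\emptyset$. A piece is given by fixing $t$ and $|F|$.

$\q_5$ consists of pairs $(t,\nu)$, where $\nu$ is a finite Borel measure on $\oo$. We put $(t',\nu')\le(t,\nu)$ if $t\subseteq t'$ and, for some rational $c\ge1$,
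\[
\nu'\ge c\nu\quad\text{and}\quad\nu(L(t,t'))\le1-1/c .
\]
A piece is given by fixing $t$ and an integer bound on the total mass of $\nu$.
\end{dfn}

The order of $\q_5$ is transitive because $(1-1/c)+(1-1/c')/c=1-1/(cc')$. Finitely many conditions $(t^j,\nu^j)$ have a common extension exactly when
\begin{equation}\label{eq:comp}
\text{some stem $t$ extends every $t^j$ and satisfies }\nu^j(L(t^j,t))<1\text{ for all }j .
\end{equation}
Indeed, $(t,c\sum_j\nu^j)$ is then a common extension for large $c$.

\begin{dfn}
Conditions of $\q_6$ and $\q_7$ are pairs $(t,\varphi)$, where $t$ is a finite sequence of finite subsets of $\omega$ and $\varphi\colon\omega\to[\omega]^{<\omega}$.
\begin{itemize}
\item In $\q_6$ we require, for some $l$, that $|\varphi(n)|\le l$ for all $n$.
\item In $\q_7$ we require $|t(n)|\le1$ and, for some $l$, that $|\varphi(n)|\le(n+2)^l$ for all $n$.
\end{itemize}
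We put $(t',\varphi')\le(t,\varphi)$ if $t\subseteq t'$, $\varphi\subseteq\varphi'$ pointwise, and $t'(n)\cap\varphi(n)=\emptyset$ for $|t|\le n<|t'|$. A piece is given by fixing $t$ and $l$.
\end{dfn}

These two posets are variants of eventually different forcing; $\q_7$ plays the role of $\mathbb{LE}$ in \cite{Yam2}.

The pieces of $\q_i$ are centered for $i\ne1,2$. Every $\q_i$ is Knaster. If $W$ is an inner model, finitely many members of $\q_i^W$ with a common extension in $\q_i$ have one in $\q_i^W$, by analytic absoluteness. Thus $\q_i^W$ is Knaster in the outer model too.

\begin{lem}\label{generic}
For $i\in\{1,2,3,4,5,7\}$, the generic real of $\q_i^W$ yields a response meeting all $\R_i$-challenges in $W$. For each $g\in(\omega\setminus2)^\omega\cap W$, the generic real of $\q_6^W$ yields a predictor that predicts all of $W\cap\prod_ng(n)$.
\end{lem}

\begin{proof}
This is standard for $i\le4$. For $i=2$, restrict the generic point to a countably infinite subset of $J$.

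In $\q_5$ we can always add a prediction level while keeping $\nu(L(t,t'))<1$: define $\pi'$ on enough nodes, with large enough values. Adding the point mass at $f$ to $\nu$ forces $f(n)\le\pi(f\on n)$ at all later prediction levels.

Let $H$ be the union of the stems for $\q_6$ or $\q_7$. Every $f\in\oo\cap W$ satisfies $f(n)\notin H(n)$ for almost all $n$. Since $H(n)\neq\emptyset$ infinitely often, this settles $i=7$.

For $i=6$, identify $\omega$ with $\omega^{<\omega}$. Take consecutive intervals $I_n$ of length $n\ge1$, and let $K_n=\prod_{j\le\max I_n}g(j)$. By density, $|K_n\setminus H(n)|\le n$ for infinitely many $n$. For such $n$, there is $j_n\in I_n$ at which no two members of $K_n\setminus H(n)$ first differ. So one function predicts all of them at $j_n$. If $f\in W\cap\prod_jg(j)$, then $f\on(\max I_n+1)\in K_n\setminus H(n)$ for almost all $n$.
\end{proof}

\section{Ultrafilter limits}\label{s:lim}

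\subsection{Limits on a family of sequences}
Ultrafilters are non-principal and on $\omega$. The next definition is a local form of the criterion in \cite[Lemma 3.28]{Yam1}.

\begin{dfn}
Let $Q$ be a piece of $\q_i$, $\X\subseteq Q^\omega$, and $U$ an ultrafilter. A map $\lim\colon\X\to\q_i$ is a \emph{$U$-limit on $\X$} if, whenever $\bar q^1,\dots,\bar q^m\in\X$ and $r\le\lim\bar q^j$ for all $j$,
\[
\{k: r,q^1_k,\dots,q^m_k\text{ have a common extension}\}\in U .
\]
It is \emph{closed} if its values lie in $Q$. It is \emph{strong} if, for all such $r$ and $\bar q^j$, there are $Z\in U$ and $\varepsilon>0$ with the following property. Every finite $F\subseteq Z$ has a subset $F'$ with $|F'|\ge\varepsilon|F|$ such that $\{r\}\cup\{q^j_k:j\le m,\ k\in F'\}$ has a common extension.
\end{dfn}

Below, $Q$, $\X$ and $U$ are as in this definition.

\begin{lem}\label{lim67}
For $\q_6$ and $\q_7$ there is a closed strong $U$-limit on $\X$.
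\end{lem}

\begin{proof}
Let $\lim\langle(t,\varphi_k)\rangle_k=(t,\varphi)$, where $j\in\varphi(n)$ iff $\{k:j\in\varphi_k(n)\}\in U$. This lies in $Q$. If $(t',\varphi')\le(t,\varphi)$, then for $U$-many $k$ the finitely many new entries of $t'$ avoid $\varphi_k$. Any finite set of such $\varphi_k$, from any of the sequences, can be added to $\varphi'$.
\end{proof}

\begin{lem}\label{lim2}
For $\q_2$ there is a closed strong $U$-limit on $\X$, provided $|\X|+\aleph_0<|J|$.
\end{lem}

\begin{proof}
Take $J_0\subseteq J$ with $|J_0|<|J|$ on which all terms of the sequences depend. Let $\mathbb B$ be the measure algebra of $2^{J_0}$. The measure $\lim_U\mu(q_k)$ on $\mathbb B^\omega$ gives a probability algebra, in which $\mathbb B$ sits as the constant sequences.

The closed subalgebra generated by $\mathbb B$ and the classes $[\bar q]$, $\bar q\in\X$, has a measure-preserving embedding $\iota$ into the measure algebra of $2^J$ that is the identity on $\mathbb B$. This is Maharam's construction \cite[\S333]{Fre}. Explicitly, well-order $\X$. At each step, read a uniform variable $u\in[0,1]$ from unused coordinates, and send $[\bar q]$ to the event that $u$ is below the image of the conditional probability of $[\bar q]$ given the preceding subalgebra.

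Put $\lim\bar q=\iota[\bar q]$, which lies in $Q$. Suppose $r\le\lim\bar q^j$ for all $j\le m$. Choose $\beta>0$ such that $w=\{E(1_r\mid\mathbb B)>\beta\}$ meets $r$. Then
\[
\lim_U\mu\Bigl(r\cap\bigcap_jq^j_k\Bigr)\ge\beta\lim_U\mu\Bigl(w\cap\bigcap_jq^j_k\Bigr)
=\beta\,\mu\Bigl(w\cap\bigcap_j\lim\bar q^j\Bigr)\ge\beta\,\mu(w\cap r)>0 .
\]
So for some $Z\in U$ and $\varepsilon>0$, the sets $r\cap\bigcap_jq^j_k$ with $k\in Z$ all have measure at least $\varepsilon$. Integrating their indicator functions shows that, among finitely many of them, a proportion at least $\varepsilon$ has non-null intersection.
\end{proof}

\begin{lem}\label{lim5}
For $\q_5$ there is a strong $U$-limit on $\X$.
\end{lem}

\begin{proof}
Given $\bar q=\langle(t,\nu_k)\rangle_k$, let $\nu$ be the weak$^*$ $U$-limit of the $\nu_k$ on the compact space $K=(\omega+1)^\omega$. The sets
\[
K_N=\{f\in K\setminus\oo:f\on N\in\omega^N\}
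\]
decrease to $\emptyset$. Choose a large $N$ with $\nu(K_N)<1/2$, and put $\lim\bar q=(t_N,2\nu\on\oo)$.

Let $r\le\lim\bar q$ have stem $t'=(d',\pi')$. Let $B$ be the set of $f\in K$ such that $f\on n\in\dom\pi'$ and $f(n)>\pi'(f\on n)$ for some $n\in D_{t'}\setminus D_t$. All these $n$ are at least $N$, so $B\subseteq L(t_N,t')\cup K_N$. Hence $\nu(B)<1$. Since $B$ is clopen, $\nu_k(B)<1$ for $U$-many $k$.

Now take finitely many measures $\nu_k$ with $\nu_k(B)<1$, from any of the sequences under consideration. Keep $d'$, and extend $\pi'$ to finitely many new nodes with large values. The resulting stem $t''$ can be chosen to make each $\nu_k(L(t,t'')\setminus B)$ as small as we wish. Also $L(t',t'')=\emptyset$. So \eqref{eq:comp} gives a common extension with $r$.
\end{proof}

The poset $\q_4$ needs a hypothesis on $\X$. For $\bar q=\langle(t,F_k)\rangle_k\in Q^\omega$, list $F_k$ lexicographically as $\langle f_{k,j}:j<l\rangle$. The \emph{branches} of $\bar q$ are the sequences $y_j$ in the ultrapower $\oo/U\supseteq\omega$ given by $y_j(n)=[k\mapsto f_{k,j}(n)]_U$. The \emph{nodes} of $\X$ are the finite initial segments of branches of its members.

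\begin{dfn}
$\X$ is \emph{thin} if there is a function $w$ on its nodes such that:
\begin{enumerate}
\item $w$ is eventually constant along each branch;
\item each node $\xi$ has only countably many immediate successors $\xi'$ with $w(\xi')=w(\xi)$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lim4}
For $\q_4$ there is a $U$-limit on $\X$ whenever $\X$ is thin.
\end{lem}

\begin{proof}
Fix a map $c$ from nodes to $\omega$ that is injective on each of the countable sets in (2). For a branch $y$, put $g_y(n)=c(y\on(n+1))$.

Given $\bar q$ with stem $t$, choose a large $N$ such that, for each branch $y$ of $\bar q$, the value $w(y\on n)$ is constant for $n\ge N$, and $y\on N\notin\omega^N$ unless $y\in\oo$. Let $\lim\bar q=(t_N,F)$, where $F$ consists of all these $g_y$ and of those branches $y$ that lie in $\oo$.

Let $r\le\lim\bar q^j$ for $j\le m$, with stem $t'=(d',\pi')$. Consider the assignments
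\[
y\on n\mapsto y(n)\qquad(y\text{ a branch of some }\bar q^j,\ n\in D_{t'}\setminus D_t).
\]
We claim that together with $\pi'$ they form a function. If $y\in\oo$, the assignment already belongs to $\pi'$. Otherwise $y\on n\notin\omega^n$, so it can conflict only with another branch $y'\notin\oo$ such that $y'\on n=y\on n$. In that case $g_y\on n=g_{y'}\on n$. Both $g_y$ and $g_{y'}$ are predicted by $\pi'$ at $n$, so $g_y(n)=g_{y'}(n)$. The nodes $y\on(n+1)$ and $y'\on(n+1)$ have the same $w$-value as $y\on n$, so they are equal by the choice of $c$.

By \L o\'s's theorem, for $U$-many $k$ the corresponding assignments for the reals in $q^1_k,\dots,q^m_k$ also form a function together with $\pi'$. Adding them to $\pi'$ gives the stem of a common extension.
\end{proof}

\begin{rem}
Some hypothesis on $\X$ is necessary. Take pairwise eventually different functions $h_\alpha$, $\alpha<\omega_1$. For $z\in\omega_1^{\,\omega}$, let $q^z_k$ have empty stem and the single real $n\mapsto h_{z(n)}(k)$. Suppose there were a limit on all the sequences $\bar q^z$.

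If $z$ and $z'$ first differ at $n$, then no condition below both limits has $n$ as a prediction level. So by the ccc, for each $\xi\in\omega_1^{\,n}$, only countably many $\alpha$ admit some $z\supseteq\xi^\frown\alpha$ whose limit is compatible with ``$n$ is a prediction level''. Choose $z$ avoiding these values at every step. Then $\lim\bar q^z$ forces that there are no prediction levels, which is absurd.

Thus \cite[Lemma 3.33]{Yam1}, which asserts a limit on all sequences from a piece, does not hold as stated for $g\equiv\omega$. The problem is the passage from one sequence to several. We do not use that lemma, and Theorem A recovers the separations deduced from it.
\end{rem}

\subsection{Averages}

\begin{lem}\label{avg}
Let $\varepsilon>0$, and let $\langle q_m:m\in I\rangle$ be a nonempty finite family of conditions. In each of the following cases, some condition $q$ forces that all but at most $\varepsilon|I|$ of the $q_m$ are in the generic filter.
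\begin{enumerate}
\item The $q_m$ lie in one piece $Q$ of $\q_5$ or $\q_7$. Then $q$ can be taken in a piece depending only on $Q$ and $\varepsilon$.
\item The $q_m$ lie below some $O\in\q_2$, and $\mu(O\setminus q_m)\le\varepsilon\mu(O)/2$. Then we can have $\mu(q)\ge\mu(O)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q_m=(t,\nu_m)\in\q_5$, take $q=(t,(\varepsilon|I|)^{-1}\sum_m\nu_m)$. If $r\le q$ has stem $t'$, then fewer than $\varepsilon|I|$ indices satisfy $\nu_m(L(t,t'))\ge1$. By \eqref{eq:comp}, the other $q_m$ have a common extension with $r$.

For $q_m=(t,\varphi_m)\in\q_7$, take $q=(t,\varphi)$, where $\varphi(n)$ consists of the numbers lying in at least $\varepsilon(n+2)^{-2}|I|$ of the sets $\varphi_m(n)$. If $l$ is the parameter of $Q$, then $|\varphi(n)|\le(n+2)^{l+2}/\varepsilon$. The stem of any $r\le q$ conflicts with at most $\varepsilon|I|\sum_n(n+2)^{-2}<\varepsilon|I|$ of the $q_m$. The others have a common extension with $r$.

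For (2), let $q$ be the set of points of $O$ that miss at most $\varepsilon|I|$ of the $q_m$, and apply Markov's inequality.
\end{proof}

\section{The iteration and its limits}\label{s:it}

\subsection{Atoms and supports}
Fix cardinals as in Theorem A. Put $\delta=\theta_7$, and let $\chi>\lambda_0$ be a strong limit cardinal. The set of \emph{atoms} is
\[
\Omega=\{0,\dots,7\}\times(\delta+1)\times\chi .
\]
An atom $a=(i,\rho,\beta)$ has \emph{kind} $i$ and \emph{release time} $\rho(a)=\rho$. A set of atoms is \emph{small} if, for each $i$, it has fewer than $\theta_i$ atoms of kind $i$. Countable unions of small sets are small. The set $J$ in the definition of $\q_2$ is the set of atoms of kind $0$.

Fix $\tp\colon\delta\to\{0,\dots,7\}$ that takes the value $0$ exactly at $0$ and every other value cofinally often. For $\eta<\delta$, let
\[
\Omega_\eta=\{a\in\Omega:\tp(\eta)\tle\text{kind of }a,\ \ \rho(a)>\eta\}.
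\]
A \emph{coordinate} of \emph{stage} $\eta$ and \emph{type} $\tp(\eta)$ is a pair $x=(\eta,v_x)$ with $v_x\subseteq\Omega_\eta$ small. Its \emph{memory} is
\[
M_x=(\Omega\setminus\Omega_\eta)\cup v_x .
\]
Thus $x$ sees every released atom, and every atom whose kind is not $\tle$-above its type. Of the remaining atoms it sees only a small set.

A nice name for a real consists of countably many maximal antichains with integers attached to their members. Conditions of $\q_i$, $i\ne2$, are coded by reals. A nice name for a condition of $\q_2$ consists of a nice name for a Borel code and a countable sequence from $J$, which specifies where the code is read.

\begin{con}
Define $\p_\eta$ and supports by recursion on $\eta\le\delta$. A condition $p\in\p_\eta$ is a finite function on coordinates of stage $<\eta$. For $x\in\dom p$ of stage $\zeta$, the value $p(x)$ is a nice $\p_\zeta$-name for a member of $\q_{\tp(\zeta)}$ with $\supp p(x)\subseteq M_x$. Put
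\[
\supp p=\bigcup_{x\in\dom p}\bigl(v_x\cup\supp p(x)\bigr).
\]
The support of a nice name is the union of the supports of the conditions in its antichains, together with the specified members of $J$ in the case of $\q_2$.

Write $p\on\zeta$ for the restriction of $p$ to stages $<\zeta$. We put $q\le p$ if $\dom q\supseteq\dom p$ and $q\on\zeta\Vdash q(x)\le p(x)$ for each $x\in\dom p$, where $\zeta$ is the stage of $x$. For $A\subseteq\Omega$, let $\p_\eta(A)=\{p\in\p_\eta:\supp p\subseteq A\}$.
\end{con}

Let $\Gamma_\eta$ be the group of permutations of $\Omega$ preserving the kind and $\min\{\rho,\eta\}$. Call $A\subseteq\Omega$ \emph{$\eta$-rich} if it has at least $\theta_i$ points in each $\Gamma_\eta$-orbit of kind $i$. The memory of a coordinate of stage $\eta$ is $\eta$-rich, because it contains all atoms with $\rho\le\eta$.

\begin{lem}\label{basic}
Let $\eta\le\delta$.
\begin{enumerate}
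\item Conditions of $\p_\eta$ and nice names have small supports. The group $\Gamma_\eta$ acts on $\p_\eta$ by automorphisms, by renaming atoms. The image of a condition or nice name under $\gamma$ depends only on the restriction of $\gamma$ to its support.
\item $\p_\eta$ is ccc.
\item If $A$ is $\eta$-rich, then $\p_\eta(A)\lessdot\p_\eta$.
\item For $\eta<\delta$, $\p_{\eta+1}$ is equivalent to $\p_\eta$ followed by the finite support product of the posets $\q_{\tp(\eta)}^{W_x}$. Here $x$ ranges over the coordinates of stage $\eta$, and $W_x=V[G\cap\p_\eta(M_x)]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction. For $\zeta<\eta$, each $\gamma\in\Gamma_\eta$ belongs to $\Gamma_\zeta$ and preserves $\Omega_\zeta$. So it sends $x=(\zeta,v)$ to a coordinate $\gamma x=(\zeta,\gamma[v])$ with memory $\gamma[M_x]$. The orders of the iterands are invariant under renaming. This gives (1), using the ccc for the supports of names. Item (2) follows from (4) at earlier stages, since finite support products of Knaster posets are Knaster and we take direct limits.

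For (3), let $S\subseteq A$ be small and $r\in\p_\eta$. By richness, some $\gamma\in\Gamma_\eta$ fixes $S$ pointwise and moves $\supp r$ into $A$. So if $r$ extends two members of $\p_\eta(A)$, then so does some $\gamma r\in\p_\eta(A)$. In particular, antichains of $\p_\eta(A)$ are countable. Likewise, if $r$ is incompatible with all members of such an antichain, then so is some $\gamma r\in\p_\eta(A)$. Finally, (4) follows from (3) applied to $M_x$.
\end{proof}

We write $G(x)$ for the generic filter at $x$. A condition $p$ is in $G$ iff $p(x)\in G(x)$ for all $x\in\dom p$.

Call $p$ \emph{determined} if each $p(x)$ is forced by the trivial condition to lie in one specified piece. Call it \emph{$\varepsilon$-prepared} if, in addition, each $x\in\dom p$ of type $2$ has a basic clopen set $O_x$ and a number $\varepsilon_x\in(0,1)$ such that
\[
\Vdash\ p(x)\le O_x\ \text{ and }\ \mu(O_x\setminus p(x))\le\varepsilon_x\mu(O_x)/2,
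\]
and $\sum_x\varepsilon_x<\varepsilon$.

\begin{lem}\label{prep}
For each $\varepsilon>0$, the $\varepsilon$-prepared conditions are dense.
\end{lem}

\begin{proof}
Induct on the largest stage $\eta$ occurring in $p$. At the finitely many coordinates $x$ of stage $\eta$ and type $2$, choose $\varepsilon_x$ with sum below $\varepsilon/2$. Strengthen $p(x)$ in $W_x$ by the density theorem, so that it has the required form for some $O_x$.

Extend $p\on\eta$ to decide all pieces and all sets $O_x$ at stage $\eta$. Modify each name, within $W_x$, to be a fixed condition with the decided properties whenever those properties fail. Now apply the induction hypothesis, with $\varepsilon/2$, to the part below $\eta$.
\end{proof}

\subsection{Two combinatorial lemmas}
The first is a product form of the higher-dimensional $\Delta$-system lemma; compare \cite{LH}.

\begin{lem}\label{delta}
Let $B$ be finite and $\aleph_0\le\kappa<\chi$. There is $\kappa^*\in[\kappa,\chi)$ with the following property. Suppose $|E_b|\ge\kappa^*$ for $b\in B$, and $C(s)$ is a set of size at most $\kappa$ for each $s\in\prod_bE_b$. Then there are $E'_b\in[E_b]^\kappa$ such that each $z\in\bigcup\{C(s):s\in\prod_bE'_b\}$ has a partial function $u(z)$ on $B$ satisfying
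\[
z\in C(s)\iff u(z)\subseteq s\qquad\text{for all }s\in\prod_bE'_b .
\]
\end{lem}

\begin{proof}
The case $B=\emptyset$ is trivial. Suppose $\kappa'$ works for $B$. We show that $(2^{\kappa'})^+$ works for $B\cup\{b\}$.

Shrink the factors indexed by $B$ to size $\kappa'$, and put $C_e=\bigcup_sC(s,e)$ for $e\in E_b$. By the $\Delta$-system lemma and counting isomorphism types, we can shrink $E_b$ to size $\kappa$ so that the following holds. The $C_e$ form a $\Delta$-system with root $R$, and for a fixed $e_0$ there are bijections $h_e\colon C_e\to C_{e_0}$ that fix $R$ pointwise and map each $C(s,e)$ onto $C(s,e_0)$.

Apply the induction hypothesis to $s\mapsto C(s,e_0)$, obtaining $u'$. Use $u'(z)$ for $z\in R$, and $u'(h_e(z))\cup\{(b,e)\}$ for $z\in C_e\setminus R$.
\end{proof}

The second lemma provides the notion of largeness for $\ee$. For $N\ge2$, an \emph{$N$-block} is the set of leaves of a finite subtree of $\omega^{<\omega}$ such that, for some $n\ge N$ and $m\ge n^N$, all leaves have length $n$ and all other nodes have exactly $m$ immediate successors. A subset of $\omega^{<\omega}$ is \emph{wide} if it contains an $N$-block for every $N$. This property is absolute.

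\begin{lem}\label{wide}
Suppose $N'\ge N+2$ and $N'>1/\varepsilon$. Every subset of an $N'$-block of proportion at least $\varepsilon$ contains an $N$-block. Consequently, the non-wide sets form a proper ideal containing the finite sets.
\end{lem}

\begin{proof}
Consider a set of leaves of an $m$-branching tree of height $n$ that does not contain the leaves of any $m'$-branching subtree of height $n$. It has proportion at most $nm'/m$. This follows by induction on $n$, since fewer than $m'$ successors of the root carry such a subtree of height $n-1$.

For an $N'$-block and $m'=n^N$, this proportion is at most $1/n<\varepsilon$. The last assertion follows by taking $\varepsilon=1/2$, since every $(N+1)$-block is an $N$-block.
\end{proof}

\subsection{Limits of fans}
Let $T\subseteq\omega^{<\omega}$ be a well-founded tree with more than one node, in which each inner node $\tau$ has all the successors $\tau^\frown k$. Write $\partial T$ for its set of leaves. If $T$ has height one, we identify $\partial T$ with $\omega$ or with $\omega^{<\omega}$.

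\begin{dfn}
A \emph{fan} is a family $\langle p_\sigma:\sigma\in\partial T\rangle$ of determined conditions of $\p_\delta$ such that:
\begin{enumerate}
\item the domains form a $\Delta$-system with finite root $\nabla$, and only finitely many stages occur in them;
\item no coordinate outside $\nabla$ in these domains has type $2$;
\item each $x\in\nabla$ is either \emph{constant}, meaning that $p_\sigma(x)$ does not depend on $\sigma$, or \emph{varying}, meaning that its type is in $\{2,4,5,6,7\}$ and the same piece is specified for all $p_\sigma(x)$.
\end{enumerate}
\end{dfn}

\begin{mainlem}\label{main}
Let $\langle p_\sigma:\sigma\in\partial T\rangle$ be a fan, and let $\dot X$ name $\{\sigma:p_\sigma\in G\}$.
\begin{enumerate}
\item[(a)] If $T$ has height one, some condition forces that $\dot X$ is infinite.
\item[(b)] If $T$ has height one and no varying coordinate has type $4$, some condition forces that $\dot X$ is wide.
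\item[(c)] If no varying coordinate has type $4$ or $5$, some condition forces that $\dot X$ contains the leaves of a subtree of $T$ in which every inner node of $T$ that occurs has infinitely many immediate successors.
\end{enumerate}
\end{mainlem}

\begin{proof}
We use ultrafilters $U_\tau$, one for each inner node $\tau$. In case (b), all ultrafilters are required to consist of wide sets. By Lemma \ref{wide}, any family whose finite intersections are wide extends to such an ultrafilter.

Given $X\subseteq\partial T$, call a leaf \emph{good} if it is in $X$, and an inner node $\tau$ \emph{good} if $\{k:\tau^\frown k\text{ is good}\}\in U_\tau$. Call $X$ \emph{large} if the root is good. Large sets form a filter, and they stay large when the ultrafilters are extended in an outer model. In each of the three cases it suffices to force that $\dot X$ is large.

\medskip
\emph{Arrays.} Let $S=\bigcup_\sigma\supp p_\sigma$, a small set, and let $\Sigma$ be the finite set of stages occurring in the fan. Partition $S$ into finitely many \emph{cells} according to kind, membership in $v_x$ for $x\in\nabla$, and the truth of $\rho(a)>\eta$ for $\eta\in\Sigma$. A cell is \emph{live at} $\eta\in\Sigma\cup\{\delta\}$ if its atoms have nonzero kind and release time $>\eta$.

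An \emph{array} assigns to each cell $b$ a nonempty set $E_b$ of fewer than $\chi$ injections $b\to\Omega$ preserving kind and release time. We require that all these injections, for all cells, have pairwise disjoint ranges. We also regard $s\in\prod_bE_b$ as the injection $\bigcup_bs(b)\colon S\to\Omega$. It extends to a member of $\Gamma_\delta$, so $sp_\sigma$ and $sx$ make sense. By disjointness of the ranges,
\begin{equation}\label{eq:proj}
sx=s'x'\ \Longrightarrow\ x=x'\text{ and }s\on v_x=s'\on v_x .
\end{equation}

We prove the following by induction on $\eta\in\Sigma\cup\{\delta\}$.

\begin{quote}
$(*)_\eta$ For each $\kappa<\chi$ there are an array with $|E_b|\ge\kappa$ for all cells live at $\eta$, $\p_\eta$-names $\dot U_\tau$ for ultrafilters, and conditions $q_s\in\p_\eta$ for $s\in\prod_bE_b$, such that $q_s$ forces that $\{\sigma:(sp_\sigma)\on\eta\in G\}$ is large.
\end{quote}

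At the least such $\eta$ all the restrictions are empty, so any sufficiently large array works. Given $(*)_\delta$, take any $s$ and an extension $\gamma\in\Gamma_\delta$ of it. Then $\gamma^{-1}q_s$ proves the lemma.

So assume $(*)_\eta$ with $\eta\in\Sigma$, and fix $\kappa$ with $\delta<\kappa<\chi$. Apply $(*)_\eta$ to $(\kappa^*)^*$, where $*$ is the operation of Lemma \ref{delta} for the set of cells live at $\eta$. Shrink $E_b$ to a singleton for every other cell. In Steps 1 and 2, $x$ ranges over the varying coordinates of stage $\eta$. If there are none, go to Step 3.

\medskip
\emph{Step 1: taking limits.} Suppose first that $\tp(\eta)=4$, so that we are in case (a). Consider the sequences $\langle s(p_k(x))\rangle_k$. Fix a name $\dot h$ for an injection of $(\oo/\dot U_\emptyset)^{<\omega}$ into the ordinals. By the ccc, for each $s$ there is a countable $C(s)\in V$ forced to contain the $\dot h$-images of all nodes on the branches of these finitely many sequences.

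Apply Lemma \ref{delta}, leaving the live factors with size $\kappa^*$. In the extension, define for each node $\xi$ of the remaining sequences
\[
w(\xi)=\bigcup_{n\le|\xi|}u(h(\xi\on n)).
\]
Along a branch coming from $s$, these are increasing subsets of the finite function $s$, so they stabilize. If $\xi$ lies on that branch and $\xi'$ is a successor with $w(\xi')=w(\xi)$, then $u(h(\xi'))\subseteq s$, and hence $h(\xi')\in C(s)$. There are only countably many such $\xi'$. So for each $x$, the family of these sequences is forced to be thin.

For the other types, simply shrink the live factors to size $\kappa^*$.

For leaves, put $\ell_{s,x}(\sigma)=s(p_\sigma(x))$. Proceed by recursion on the rank of an inner node $\tau$. For each $x$, choose a $\p_\eta$-name for a $\dot U_\tau$-limit on
\[
\bigl\{\langle\ell_{s,x}(\tau^\frown k)\rangle_k:s\in\textstyle\prod_bE_b\bigr\}.
\]
Let $\ell_{s,x}(\tau)$ be a nice name for the limit of the sequence indexed by $s$, using the same name for the same sequence of names.

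These limits exist by Lemmas \ref{lim67}, \ref{lim2}, \ref{lim5} and \ref{lim4}. In case (b) we take them strong. In case (c) we take them closed, so the recursion stays in one piece. Since $\supp p_\sigma(x)\subseteq M_x$, we have
\begin{equation}\label{eq:dep}
\ell_{s,x}(\tau)\text{ depends only on }x,\ \tau\text{ and }s\on(S\cap M_x).
\end{equation}

\medskip
\emph{Step 2: moving the limits into the memories.} Apply Lemma \ref{delta} again, now to
\[
C(s)=s[S]\cup\bigcup_{x,\tau}\supp\ell_{s,x}(\tau),
\]
leaving the live factors with size $\kappa$. The atoms $a$ with $u(a)=\emptyset$ belong to every $C(s)$, so there are at most $\delta$ of them. Discard from the live factors all injections whose ranges contain such an atom. The live factors still have size $\kappa$.

Let $b$ be live, $e\in E_b$, and let $a$ be in the range of $e$. Then $a\in C(s)$ whenever $s(b)=e$. Since $u(a)\neq\emptyset$, it follows that $u(a)=\{(b,e)\}$. So $a\in C(s)$ iff $s(b)=e$.

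Let $R$ be the union of the ranges of all injections in the remaining array. We claim that
\begin{equation}\label{eq:free}
\supp\ell_{s,x}(\tau)\cap\Omega_\eta\cap R\subseteq s[v_x].
\end{equation}
Take $a$ in the left side, say in the range of $e\in E_b$. Then $b\subseteq\Omega_\eta$, so $b$ is live, and therefore $s(b)=e$. If $b\not\subseteq v_x$, then $b\cap M_x=\emptyset$. By \eqref{eq:dep}, we could change $s(b)$ without changing $\ell_{s,x}(\tau)$. That would put $a$ in some $C(s')$ with $s'(b)\ne e$, a contradiction. So $b\subseteq v_x$, proving \eqref{eq:free}.

Let $Y$ be the union of the supports of all the $\ell_{s,x}(\tau)$; then $|Y|<\chi$. Let $\gamma$ swap the atoms of $(Y\cap\Omega_\eta)\setminus R$ with atoms outside $Y\cup R$ that have the same kind and release time exactly $\eta$. Then $\gamma\in\Gamma_\eta$, and $\gamma$ fixes $R\cup J$ pointwise. In particular, it fixes every $(sp_\sigma)\on\eta$ and every $s(p_\sigma(x))$.

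Replace $\dot U_\tau$, $q_s$ and $\ell_{s,x}(\tau)$ by their images under $\gamma$. The assertion in $(*)_\eta$ and the limit properties are preserved. Atoms with release time $\eta$ are outside $\Omega_\eta$, so \eqref{eq:free} now gives
\[
\supp\ell_{s,x}(\tau)\subseteq M_{sx}.
\]
Thus $\ell_{s,x}(\tau)$ is a legitimate value at the coordinate $sx$.

\medskip
\emph{Step 3: extending the ultrafilters.} Fix an inner node $\tau$. In the $\p_{\eta+1}$-extension, add the following sets to $U_\tau$.
\begin{enumerate}
\item[(i)] For each $s$ and each varying $x$ of stage $\eta$ with $\ell_{s,x}(\tau)\in G(sx)$, the set $\{k:\ell_{s,x}(\tau^\frown k)\in G(sx)\}$.
\item[(ii)] For each $s$, the set of $k$ such that either $\tau^\frown k$ is not a leaf, or $s(p_{\tau^\frown k}(x))\in G(sx)$ for all $x\in\dom p_{\tau^\frown k}\setminus\nabla$ of stage $\eta$.
\end{enumerate}
We show that finite intersections of the resulting family are infinite, and wide in case (b).

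Work in the $\p_\eta$-extension. Fix $Z\in U_\tau$, finitely many sets of the forms (i) and (ii), and a condition $r$ in the product at stage $\eta$ that extends the relevant limits $\ell_{s,x}(\tau)$.

Consider (ii) first. By \eqref{eq:proj}, the non-root coordinates $sx$ belonging to different $k$ are distinct. So for all but finitely many $k$ they lie outside $\dom r$. Several $s$ may impose requirements at the same coordinate $sx$, but these requirements have a common extension:
\begin{itemize}
\item If the type is not $1$, they lie in one centered piece, since type $2$ is excluded.
\item If the type is $1$, then $S\setminus\Omega_\eta$ consists of cells that are not live, whose factors are singletons. With \eqref{eq:proj}, this shows that $sx$ determines $s\on(S\cap M_x)$. So the requirements coincide.
\end{itemize}
Hence (ii) can be met simultaneously for any finite set of $k$ avoiding finitely many exceptions, without affecting (i).

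For (i), apply the limit property at each of the finitely many coordinates $sx$ involved. All the conditions concerned lie in $W_{sx}$, so common extensions can be found there. This gives $U_\tau$-many $k\in Z$ that some extension of $r$ forces into all the chosen sets. That suffices in cases (a) and (c).

In case (b), fix $N$. Intersect $Z$ with the sets witnessing that the limits are strong, and remove the exceptions for (ii). The result is in $U_\tau$, so it contains an $N'$-block for arbitrarily large $N'$. Thin such a block successively at the finitely many coordinates. The proportion retained is bounded below independently of $N'$. By Lemma \ref{wide}, for large $N'$ an $N$-block remains, and an extension of $r$ forces it into all the chosen sets.

We can therefore extend each $U_\tau$ to an ultrafilter containing the sets (i) and (ii). Extend $q_s$ by giving it the value $\ell_{s,x}(\emptyset)$ at $sx$ for each varying $x$ of stage $\eta$, and the value $s(p_\sigma(x))$ at $sx$ for each constant $x$ of stage $\eta$.

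By (i) and induction on rank, the new condition forces that $\{\sigma:s(p_\sigma(x))\in G(sx)\}$ is large for each varying $x$. By (ii), the set of leaves whose non-root requirements at stage $\eta$ are met is large. Intersecting these with the large set from $(*)_\eta$ shows that $\{\sigma:(sp_\sigma)\on(\eta+1)\in G\}$ is forced to be large.

Finally, extend the ultrafilters to the next member of $\Sigma\cup\{\delta\}$. The fan has no coordinates in between, and cells live there are live at $\eta$. This completes the induction.
\end{proof}

\section{Separation}\label{s:sep}

\subsection{The Cohen witnesses}
For an atom $a$ with $\rho(a)=\delta$, let $c_a\in\oo$ be the Cohen real at the coordinate $(0,\{a\})$. We read $c_a$ as a challenge for each $\R_i$. For $\R_6$, reduce it modulo $2$. For $\R_2$, take disjoint sets $I_n$ of size $n$ and enumerations $\langle e_{n,m}:m<\omega\rangle$ of $2^{I_n}$ with period $2^n$, and use the null set
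\[
\{z\in2^\omega:z\on I_n=e_{n,c_a(n)}\text{ for infinitely many }n\}.
\]

\begin{thm}\label{witness}
Let $1\le i\le7$, and let $\dot y$ be a nice $\p_\delta$-name for a response of $\R_i$. If $a\notin\supp\dot y$ has kind $i$ and release time $\delta$, then $\p_\delta$ forces that $\dot y$ does not meet $c_a$.
\end{thm}

\begin{proof}
Suppose $p$ forces the opposite. By Lemma \ref{prep}, we may assume that $p$ is $\frac14$-prepared, that its value at $(0,\{a\})$ is some $\sigma_0$ of length $n^*$, and that:
\begin{itemize}
\item for $i\le5$, $p$ forces that the relation holds at all relevant $n\ge n^*$;
\item for $i=6,7$, $p$ forces that the challenge lies in $\dot F$, a specified closed member of the union coded by $\dot y$.
\end{itemize}

Let $a'\notin\supp p\cup\supp\dot y$ have kind $i$ and release time $\delta$, and let $\tau\in\omega^{<\omega}$. Apply the transposition of $a$ and $a'$ to $p$, and then extend the value at $(0,\{a'\})$ to $\sigma_0^\frown\tau$. Call the result a \emph{$\tau$-copy} of $p$. The transposition fixes $\dot y$. So a $\tau$-copy forces the statement above for a real extending $\sigma_0^\frown\tau$. In any family of copies we use distinct atoms $a'$.

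The domains of such copies form a $\Delta$-system with root $\nabla=\{x\in\dom p:a\notin v_x\}$. Let $x\in\dom p$ have stage $\eta$ and type $j$.
\begin{itemize}
\item If $j\tle i$, then $a\in\Omega_\eta$. Either $a\in v_x$, and $x$ is moved to a different coordinate in each copy; or $a\notin M_x$, and all copies have the same value at $x$.
\item Otherwise $x\in\nabla$, and the values of all copies at $x$ lie in the same piece. If $j=2$, they also have the same $O_x$ and $\varepsilon_x$.
\end{itemize}
So only the following types can vary at the root.
\[
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\\hline
\text{types}&2,\dots,7&3,\dots,7&2,4,5,6,7&2,5,6,7&2,6,7&2,5,7&\text{none}
\end{array}
\]
For $3\le i\le6$, any family of copies indexed by some $\partial T$ is therefore a fan.

For $i\in\{1,2,6\}$, we can combine finitely many copies into one condition, called their \emph{average}. Keep the non-root and constant values. At the other root coordinates $x$, work in $W_x$ as follows.
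\begin{itemize}
\item For type $2$, use Lemma \ref{avg}(2) with $\varepsilon_x$.
\item For the other types, take a common extension if $i=1,2$, and use Lemma \ref{avg}(1) with $\varepsilon=1/(4|\nabla|)$ if $i=6$.
\end{itemize}
The average forces at least half of the copies into $G$, and all of them if $i=2$. For $i=6$, its root values lie in pieces that do not depend on the finite family.

\emph{The case $i=1$.} Average $\langle m\rangle$-copies for $m<2n^*+2$. The average forces $|\dot y(n^*)|>n^*$, a contradiction.

\emph{The case $i=2$.} Average $\langle m\rangle$-copies for $m<2^{n^*}$. The average forces that $\dot y\on I_{n^*}$ differs from every member of $2^{I_{n^*}}$, a contradiction.

\emph{The case $i=3$.} Let $p_k$ be a $\langle k\rangle$-copy; it forces $k\le\dot y(n^*)$. This contradicts Main Lemma \ref{main}(a).

\emph{The case $i=4$.} Take a $\tau$-copy $p_\tau$ for each $\tau\in\omega^{<\omega}$. By Main Lemma \ref{main}(b), in some extension $\{\tau:p_\tau\in G\}$ is wide. Let $y=(D,\pi)$. A block of height $n$ in this set contains, for each $j<n$, two sequences first differing at $j$. The corresponding reals are both predicted from $n^*$ on, so $n^*+j\notin D$. Since $n$ can be arbitrarily large, $D$ is finite, a contradiction.

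\emph{The case $i=5$.} Let $T$ have leaves $\langle n\rangle^\frown\tau$ for $n<\omega$ and $\tau\in\omega^n$, and attach a $\tau$-copy to each such leaf. Apply Main Lemma \ref{main}(c), and let $y=(D,\pi)$ in the resulting extension. For infinitely many $n$, the sequences $\tau\in\omega^n$ whose copies are in $G$ contain the leaves of an infinitely branching tree of height $n$. So for each $j<n$, some node $\sigma_0^\frown\tau\on j$ has infinitely many immediate successors that extend to reals bounding-predicted from $n^*$ on. Hence $n^*+j\notin D$, and again $D$ is finite.

\emph{The case $i=6$.} For each $k$, let $p_k$ be the average of $\tau$-copies for $\tau\in2^k$, using different atoms for different $k$. The $p_k$ form a fan. By Main Lemma \ref{main}(a), in some extension infinitely many of them are in $G$. For each such $k$, the closed set $F$ meets at least $2^{k-1}$ basic clopen sets of length $n^*+k$. So $F$ has measure at least $2^{-n^*-1}$, a contradiction.

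\emph{The case $i=7$.} Since $\dot F$ is nowhere dense, some $r\le p$ forces $[\sigma_0^\frown\tau]\cap\dot F=\emptyset$ for some $\tau$. Take a $\tau$-copy with $a'\notin\supp r$. It agrees with $p$ on $\nabla$, and its other coordinates are outside $\dom r$. So it is compatible with $r$, a contradiction.
\end{proof}

\subsection{The final model}

\begin{proof}[Proof of Theorem A]
Let $A=\{(i,\rho,\beta)\in\Omega:\beta<\lambda_i\}$ and $\p=\p_\delta(A)$. The set $A$ is $\delta$-rich, so $\p$ is a ccc complete subposet of $\p_\delta$. Borel statements about nice $\p$-names are forced by $\p$ iff they are forced by $\p_\delta$.

Since $\delta\le\lambda_i$, the set $A$ has exactly $\lambda_i$ atoms of kind $i$. As $\lambda_i^{<\theta_i}=\lambda_i\le\lambda_0$, it has $\lambda_0$ small subsets. Using $\lambda_0^{\aleph_0}=\lambda_0$, induction gives $|\p|\le\lambda_0$. There are $\lambda_0$ distinct Cohen reals $c_a$ with $a\in A$, so $\p$ forces $\cc=\lambda_0$.

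Fix $1\le i\le7$. There are $\lambda_i$ atoms $a\in A$ of kind $i$ and release time $\delta$. By Theorem \ref{witness}, each response meets $c_a$ for fewer than $\theta_i$ of them. So any $\theta_i$ of these challenges are unbounded. Also, fewer than $\lambda_i$ responses cannot meet them all; when $\lambda_i=\theta_i$ this uses regularity. Hence
\[
\mathfrak x_i\le\theta_i\quad\text{and}\quad\mathfrak y_i\ge\lambda_i .
\]

For the reverse inequalities, consider the coordinates $x$ of type $i$ with $v_x\subseteq A$. There are at most
\[
\delta\cdot\prod_{i\tle j}\lambda_j^{<\theta_j}=\lambda_i
\]
of them. The generic real at each such $x$ belongs to the $\p$-extension, since it is determined by the conditions at $x$ that only specify a stem. For type $2$, use a fixed countably infinite subset of $J\cap A$ and clopen conditions on it.

Take fewer than $\theta_i$ nice $\p$-names for reals, and let $S$ be the union of their supports. Since $\theta_i\le\delta$ and $\delta$ is regular, they are all $\p_\eta$-names for some $\eta<\delta$ with $\tp(\eta)=i$. Every atom in $\Omega_\eta$ has a kind $j$ with $\theta_j\ge\theta_i$. By regularity of these $\theta_j$, the set $v=S\cap\Omega_\eta$ is small. For $x=(\eta,v)$ we have $S\subseteq M_x$, so all the given reals lie in $W_x$.

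For $i\ne6$, Lemma \ref{generic} now shows that every family of fewer than $\theta_i$ challenges is met by one of our $\lambda_i$ generic responses. Thus $\mathfrak x_i\ge\theta_i$ and $\mathfrak y_i\le\lambda_i$.

For $i=6$, include a name for $g$ among the given names. The same argument gives $\ee_g\ge\theta_6$ and $\pre_g\le\lambda_6$. Together with \eqref{eq:g} and the bounds already proved, this yields $\ee_g=\non(\E)=\theta_6$ and $\pre_g=\cov(\E)=\lambda_6$.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
Under GCH, $\lambda^{<\theta}=\lambda$ whenever $\cf(\lambda)\ge\theta$. For Theorem B, apply Theorem A with $\theta_i=\theta_7$ and $\lambda_i=\lambda_7$ for $i=4,5,6$. For Theorem C, choose distinct regular values along the desired linear extensions of $\tle$; the indices $5$ and $6$ are incomparable.
\end{proof}

\section{Questions}\label{s:q}

\begin{que}
Is Cicho\'n's maximum consistent with $\ee<\bb$, or with $\dd<\pre$?
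\end{que}

The relation $3\tle4$ ensures that Hechler coordinates do not vary in the fans used for $\ee$. Hechler forcing has no ultrafilter limits, so Main Lemma \ref{main} does not apply without it.

\begin{que}
Can $\ee_{ubd}<\non(\E)$ be added to the constellations of Theorem A?
\end{que}

Our iterand $\q_6$ raises both cardinals, so this would need a further iterand and a further preservation argument.

\begin{que}
In Theorem B, how far can the cofinality assumptions on $\non(\n)$ and $\cov(\m)$ be weakened?
\end{que}

\end{document}
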